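\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\def\bfk{\mathbf{k}}
\def\bbA{\mathbb{A}}
\def\G{\mathbb{G}}
\def\sO{\mathcal{O}}
\def\Aut{\mathsf{Aut}}
\def\GL{\mathsf{GL}}
\def\Tr{\mathsf{Tr}}
\def\Fix{\mathsf{Fix}}
\def\ord{\operatorname{ord}}
\numberwithin{equation}{section}

\begin{document}

\title[The affine space and its automorphism group]
{Commuting automorphisms, units, and a short proof of the characterization of the affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat, Regeta and Xie showed that, over an uncountable algebraically closed field, a connected
affine variety with the same abstract automorphism group as $\bbA^n$ is isomorphic to $\bbA^n$.
We give a short proof, valid in every characteristic. It includes their theorem on families of
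commuting automorphisms, which we deduce from the fact that a rational function without poles on a
projective curve is constant.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The affine space and its automorphism group}
We work over an algebraically closed field $\bfk$ of any characteristic. Varieties are reduced,
but they may be reducible. The purpose of this note is to give a simple proof of the following
theorem of Cantat, Regeta and Xie~\cite{CRX}.

\begin{thmA}
Suppose that $\bfk$ is uncountable. If $X$ is a connected affine variety, and if there is an
isomorphism of abstract groups $\Aut(\bbA^n)\to\Aut(X)$ for some $n\geq 1$, then the
$\bfk$-varieties $X$ and $\bbA^n$ are isomorphic.
\end{thmA}

The dimension of $X$, its singularities and its number of irreducible components are unrestricted.

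\subsection{Previous results}
In characteristic zero, Kraft~\cite{Kraft} obtained this conclusion from an isomorphism of
ind-groups. Kraft, Regeta and van Santen~\cite{KRS} treated abstract isomorphisms for irreducible
complex varieties of dimension $n$, under additional geometric assumptions. The general case was
settled in~\cite{CRX}, and related characterizations were later found for spherical
varieties~\cite{RS} and for rational varieties~\cite{RUS}.

\subsection{Commutative families}
Algebraic groups enter the proof through a second theorem of~\cite{CRX}, which we also reprove.
We state it for families; every irreducible algebraic subvariety of $\Aut(X)$ is such a family
(see \S~\ref{par:families} for the definitions). Here $\bfk$ may be countable.

\begin{thmB}
Let $(g_v)_{v\in V}$ be a family of automorphisms of an affine variety $X$, parametrized by an
irreducible affine variety $V$. If the $g_v$ commute pairwise and one of them is the identity,
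then they generate a connected algebraic subgroup of $\Aut(X)$.
\end{thmB}

The proof in~\cite{CRX} constructs a fibration by orbits, linearizes the action over its base,
changes the base while controlling degrees, and then studies the sections of unipotent and
multiplicative group schemes. Cantat, Kraft, Regeta and van Santen~\cite{CKRS} have extended the
theorem to solvable groups and quasi-affine varieties; they use a quotient theorem of Rosenlicht
and Popov, and an induction on the derived length and the dimension. We do not treat this extension.

\subsection{What is new, and what is borrowed}
Two arguments account for the simplification; to our knowledge, they are new.

\smallskip

$\bullet$ For Theorem~B, we observe that the linear span of the translates of one function under
a commutative group is itself a commutative algebra. Our family becomes a connected family of units
of this algebra, and this forces the algebra to be finite dimensional. No information on the orbits
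in $X$ is needed.

\smallskip

$\bullet$ For Theorem~A, we use that all non-trivial translations are conjugate, so that their
images in $\Aut(X)$ have isomorphic fixed point sets. Counting the irreducible components of these
sets replaces the analysis, in \cite[\S 5.3]{CRX}, of the image of the diagonal torus and of its
action on the translations.

\smallskip

The general plan is that of~\cite{CRX}: centralizers are closed, uncountability provides families
of positive dimension, and one shows that the image of the translations acts transitively.
Lemma~\ref{lem:translations} is a variant of \cite[Lemmas 5.1 and 5.2]{CRX}. The modification of a
$\G_a$-action by an invariant function, used in Section~\ref{sec:unipotent}, is classical; we apply
it as in \cite{FK} and \cite[\S 4]{CRX}. Lemma~\ref{lem:units} is a form of Rosenlicht's theorem on
the units of a product of varieties~\cite{Ros}, and we prove it directly. The rigidity of units
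also appears at the end of \cite[\S 3.4]{CRX}, on the base of the orbit fibration. In characteristic
zero, Perepechko~\cite{Per} uses a related argument with poles, on a curve that parametrizes
automorphisms.

Apart from basic algebraic geometry, the proofs rely only on the textbook facts listed in
\S~\ref{par:groups}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families and algebraic groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Families of automorphisms}\label{par:families}
Let $V$ and $X$ be affine varieties. A map from $V$ to a $\bfk$-vector space is {\bf regular} if
its image spans a finite dimensional subspace and it is a morphism into that subspace. Regularity is
preserved by composition with linear maps, and {\sl the preimage of a linear subspace under a
regular map is closed}.

A {\bf family} of automorphisms of $X$ is a collection $(g_v)_{v\in V}$ such that
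$(v,x)\mapsto g_v(x)$ and $(v,x)\mapsto g_v^{-1}(x)$ are morphisms $V\times X\to X$. Since
$\sO(V\times X)=\sO(V)\otimes_\bfk\sO(X)$, the two maps
\begin{equation}\label{eq:regular}
V\to \sO(X),\qquad v\mapsto f\circ g_v^{\pm 1},
\end{equation}
are then regular, for every $f\in\sO(X)$.

Let us recall the usual ind-structure of $\Aut(X)$. Fix generators $x_1,\dots,x_N$ of the algebra
$\sO(X)$, and let $\sO(X)_d$ be the span of the monomials of degree $\leq d$ in the $x_i$. Let
$\Aut(X)_d$ be the set of automorphisms $g$ for which the $2N$ functions $x_i\circ g^{\pm1}$ belong
to $\sO(X)_d$. These functions identify $\Aut(X)_d$ with a closed subset of $(\sO(X)_d)^{2N}$: for
two polynomial maps of degree $\leq d$, sending $X\subset\bbA^N$ into itself and being mutually
inverse on $X$ are polynomial conditions on the coefficients. So, $\Aut(X)$ is the countable union
of the affine varieties $\Aut(X)_d$.

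An {\bf algebraic subvariety} of $\Aut(X)$ is a closed subset of some $\Aut(X)_d$. It is a family,
parametrized by itself. Conversely, by~\eqref{eq:regular}, a family with values in $\Aut(X)_d$
defines a morphism $V\to\Aut(X)_d$. An {\bf algebraic subgroup} is a subgroup which is an algebraic
subvariety; it is an affine algebraic group, acting algebraically on $X$.

\subsection{Affine algebraic groups}\label{par:groups}
Let $G$ be an affine algebraic group.
\begin{enumerate}
\item[(G1)] If $V$ is irreducible and the image of a morphism $V\to G$ contains the identity, this
image generates a closed connected subgroup \cite[2.2]{Borel}.
\item[(G2)] If $G$ is connected and commutative, it is the product of a torus and a unipotent group
\cite[4.7 and 10.6]{Borel}.
\item[(G3)] If $G$ acts on a non-empty affine variety $X$, it has a closed orbit. If moreover $G$ is
unipotent, every non-zero $G$-stable subspace of $\sO(X)$ contains a non-zero invariant function
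\cite[1.8, 1.9 and 4.8]{Borel}.
\item[(G4)] If $G$ is connected and unipotent of dimension $m\geq 1$, it contains a closed subgroup
isomorphic to $\G_a$, and it is isomorphic to $\bbA^m$ as a variety
\cite[\S\S 6.3 and 14.2]{Springer}.
\item[(G5)] If $G$ acts transitively on a variety $X$, then $X\simeq G/G_x$, where $G_x$ is the
scheme-theoretic stabilizer of a point \cite[Chap.~7]{Milne}.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families of commuting automorphisms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Families of units}

\begin{lem}\label{lem:units}
Let $A$ be a commutative $\bfk$-algebra and $V$ a connected affine variety. Let $(u_v)_{v\in V}$ be
units of $A$, one of them equal to $1$, such that the maps $v\mapsto u_v$ and $v\mapsto u_v^{-1}$
are regular. If the $u_v^{\pm1}$ generate the algebra $A$, then $\dim_\bfk A<\infty$.
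\end{lem}

\begin{proof}
The $u_v^{\pm1}$ span a finite dimensional space, so $A$ is finitely generated. Suppose that
$\dim_\bfk A=\infty$. Then $A$ has positive Krull dimension, hence has a quotient which is a domain
of Krull dimension $1$. The hypotheses pass to quotients, so we may assume that $A$ is such a domain.
Its field of fractions is the function field of a smooth projective curve $C$.

Fix a point $c\in C$. The variety $V$ is the disjoint union of the three sets
\begin{gather*}
V_+=\{v\;;\; \ord_c(u_v)\geq 1\},\qquad V_-=\{v\;;\; \ord_c(u_v^{-1})\geq 1\},\\
V_0=\{v\;;\; \ord_c(u_v)\geq 0 \text{ and } \ord_c(u_v^{-1})\geq 0\}.
\end{gather*}
They are closed, because each condition $\ord_c\geq j$ defines a linear subspace of $A$. The set
$V_0$ is non-empty, since some $u_v$ equals $1$. By connectedness, $V=V_0$.

This holds for every $c$, so each $u_v$ has no pole on $C$ and is therefore constant. Hence
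$A=\bfk$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~B}
Let $G$ be the commutative group generated by the $g_v$. The operators $g^*\colon f\mapsto f\circ g$,
for $g\in G$, span a commutative algebra $R$ of linear endomorphisms of $\sO(X)$.

Fix $f\in\sO(X)$. Since $R$ is commutative, $I=\{r\in R\;;\; r(f)=0\}$ is an ideal and $A=R/I$ is a
commutative algebra. Evaluation at $f$ is an isomorphism of vector spaces
\begin{equation}
A\longrightarrow Rf\subset \sO(X).
\end{equation}
Let $u_v\in A$ be the class of $g_v^*$. The units $u_v^{\pm1}$ generate $A$, and one of them is $1$.
The isomorphism sends $u_v^{\pm1}$ to $f\circ g_v^{\pm1}$, so $v\mapsto u_v^{\pm1}$ is regular
by~\eqref{eq:regular}. By Lemma~\ref{lem:units}, {\sl the space $Rf$ is finite dimensional}.

The conclusion is now standard. The space $E=Rx_1+\dots+Rx_N$ is finite dimensional, $G$-stable, and
contains the generators $x_i$. So $g\mapsto g^*|_E$ embeds $G$ in $\GL(E)$, and its image $H$ is
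closed and connected by~(G1). Choose $d$ with $E\subset\sO(X)_d$. An automorphism is determined by its
action on the $x_i$, hence
\begin{equation}
G=\{g\in\Aut(X)_d\;;\; g^*E\subset E \text{ and } g^*|_E\in H\}.
\end{equation}
This set is closed in $\Aut(X)_d$, by~\eqref{eq:regular}. It is connected, being the image of $H$
under the morphism $h\mapsto (h(x_i),h^{-1}(x_i))_{i\leq N}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Actions of unipotent groups}\label{sec:unipotent}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thm}\label{thm:transitive}
Let $X$ be a connected affine variety, and let $G\subset\Aut(X)$ be a connected, commutative,
unipotent algebraic subgroup of dimension $m\geq 1$. If the centralizer of $G$ meets only finitely
many conjugacy classes of $\Aut(X)$, then $G$ acts transitively on $X$, and $X\simeq\bbA^m$.
\end{thm}

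\begin{proof}
Conjugate automorphisms have isomorphic fixed point sets. Thus, the number of irreducible components
of $\Fix(g)=\{x\in X\;;\; g(x)=x\}$ is bounded as $g$ runs over the centralizer of $G$. We assume
that $G$ is not transitive, and contradict this bound.

By~(G4), there is an embedding $t\mapsto\rho_t$ of $\G_a$ in $G$. Choose a point $y$ with
$\rho_1(y)\neq y$, and an irreducible component $X_1$ of $X$ that contains $y$. If $X$ is reducible,
let $Z$ be the union of the other components; it is $G$-stable because $G$ is connected, and it meets
$X_1$ because $X$ is connected. If $X=X_1$, let $Z$ be a closed orbit. In both cases $Z$ is closed and
$G$-stable, and
\begin{equation}
X=X_1\cup Z,\qquad Z\neq X,\qquad X_1\cap Z\neq\emptyset.
\end{equation}
By~(G3), the ideal of $Z$ contains a $G$-invariant function $s\neq 0$. On $X_1$, this function
vanishes somewhere but not everywhere, so $s(X_1)$ is infinite.

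For each polynomial $P\in\bfk[t]$, set
\begin{equation}
g_P(x)=\rho_{P(s(x))}(x).
\end{equation}
Since $s$ is $G$-invariant and $G$ is commutative, $g_P$ is an automorphism of $X$, with inverse
$g_{-P}$, and it commutes with $G$.

Let $r\geq 1$. Choose distinct elements $c_1,\dots,c_r$ of $s(X_1)\setminus\{0,s(y)\}$, and a
polynomial $P$ with $P(c_1)=\dots=P(c_r)=0$ and $P(s(y))=1$. Then $g_P$ fixes each fiber
$s^{-1}(c_i)$ pointwise and moves $y$. Let $Y_i$ be an irreducible component of $s^{-1}(c_i)$. As
$c_i\neq 0$, this fiber is contained in $X_1\setminus Z$, and $Y_i$ has codimension $1$ in $X_1$ by
Krull's principal ideal theorem. An irreducible closed subset of $X$ that contains $Y_i$ is not
contained in $Z$, so it lies in $X_1$ and equals $Y_i$ or $X_1$. Since $y\notin\Fix(g_P)$, the disjoint
sets $Y_1,\dots,Y_r$ are irreducible components of $\Fix(g_P)$. As $r$ is arbitrary, this is the desired
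contradiction.

So, $G$ is transitive. Being commutative, it acts freely on the points of $X$: an element that fixes
one point fixes all of them. By~(G5), $X$ is the quotient of $G$ by a finite subgroup scheme. This
quotient is a connected unipotent group of dimension $m$, and $X\simeq\bbA^m$ by~(G4).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~A}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\bfk$ is uncountable. We fix a connected affine variety $X$ and a group isomorphism
$\varphi\colon\Aut(\bbA^n)\to\Aut(X)$.

\subsection{Translations}
Let $(e_1,\dots,e_n)$ be the standard basis of $\bfk^n$. Write the group of translations of $\bbA^n$
as $\Tr=\Tr_1\times\dots\times\Tr_n$, where $\Tr_i$ consists of the maps $z\mapsto z+te_i$, $t\in\bfk$.

\begin{lem}\label{lem:translations}
The following properties hold in $\Aut(\bbA^n)$.
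\begin{enumerate}
\item Any two non-trivial translations are conjugate.
\item If $S_i\subset \Tr_i$ is infinite for each $i$, the centralizer of $S_1\cup\dots\cup S_n$ is $\Tr$.
\item Each $\Tr_i$ is the centralizer of a subset.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $\GL_n(\bfk)$ is transitive on non-zero vectors.

(2) Translations commute with the $S_i$. Conversely, if $h$ commutes with $S_i$, the polynomial
identity $h(z+te_i)=h(z)+te_i$ holds for infinitely many $t$, hence for all $t$. If this is true for
every $i$, then $h(z)=h(0)+z$.

(3) Pick $\lambda\in\bfk\setminus\{0,1\}$, and let $\delta_i$ be the linear map that fixes $e_i$ and
multiplies the other $e_j$ by $\lambda$. By~(2), the centralizer of $\Tr\cup\{\delta_i\}$ is $\Tr_i$.
\end{proof}

\subsection{An algebraic subgroup of $\varphi(\Tr)$}
By Lemma~\ref{lem:translations}(3), $\varphi(\Tr_i)$ is the centralizer of a subset of $\Aut(X)$.
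Its intersection with $\Aut(X)_d$ is therefore closed, since it is defined by equations
$g(h(x))=h(g(x))$ in the unknown $g$. As $\varphi(\Tr_i)$ is uncountable, this intersection is infinite
for some $d$, and has an irreducible component $V_i$ of positive dimension. Pick $h_i\in V_i$. By
Theorem~B, the family $(h_i^{-1}g)_{g\in V_i}$ generates a connected algebraic subgroup
\begin{equation}
G_i\subset\varphi(\Tr_i),\qquad \dim G_i\geq 1.
\end{equation}
Apply Theorem~B again, to the family of products $g_1\cdots g_n$ parametrized by
$G_1\times\dots\times G_n$. It shows that $G=G_1\cdots G_n\subset\varphi(\Tr)$ is a connected
commutative algebraic subgroup of $\Aut(X)$. The product morphism $G_1\times\dots\times G_n\to G$ is
injective, because $\Tr$ is the direct product of the $\Tr_i$. Hence $\dim G\geq n$.

\subsection{Conclusion}
By Lemma~\ref{lem:translations}(1), all non-trivial elements of $G$ have the same order. So $G$
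contains no copy of $\G_m$, and it is unipotent by~(G2). By Lemma~\ref{lem:translations}(2), applied to
$S_i=\varphi^{-1}(G_i)$, the centralizer of $G$ in $\Aut(X)$ is $\varphi(\Tr)$; by
Lemma~\ref{lem:translations}(1), it meets exactly two conjugacy classes. Theorem~\ref{thm:transitive}
gives
\begin{equation}\label{eq:final}
X\simeq\bbA^m\quad\text{for some } m\geq n.
\end{equation}

In particular, $\Aut(\bbA^m)$ is isomorphic to $\Aut(\bbA^n)$. We have proved~\eqref{eq:final} for every
pair $(n,X)$ as in Theorem~A, so we may apply it to the pair $(m,\bbA^n)$, and we get $n\geq m$. Thus
$m=n$ and $X\simeq\bbA^n$. \qed

\end{document}
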